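# Randomized caching in matchings: polylogarithmic for two matchings, almost linear for three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadeh and Kaplan showed that, for fixed $k\ge2$, the randomized competitive ratio of caching in $k$ matchings on $n$ servers lies between $\Omega(\log n)$ and $O(n)$. We determine it up to a factor $n^{o(1)}$. For every $k\ge3$ we prove a lower bound of $(n/k)^{1-o(1)}$. For $k=2$ we prove an upper bound of $O(\log^{10}n)$.

## 1. Introduction

In *Caching in Matchings* [1], the requests are edges of $K_{n,n}$ and the cache consists of $k$ matchings, which we call colors. A requested edge must be present in some matching. Inserting an edge into a matching (a *fetch*) costs 1, even if the edge comes from another matching. Evictions are free. Let $\mathcal R(n,k)$ be the optimal randomized competitive ratio against an oblivious adversary, allowing an additive term that depends on $n$ and $k$.

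### Previous results

For $2\le k<n$, Sadeh and Kaplan [1] proved

$$\Omega\Big(\max\Big\{1,\log\frac{n}{k^2\log k}\Big\}\log k\Big)\le \mathcal R(n,k)\le O(n\log k).$$

They also placed the deterministic ratio between $\Omega(\max\{n/k,k\})$ and $nk$. Their randomized lower bound is at most $O(\log^2n)$, and they left open whether a polylogarithmic ratio is achievable. I know of no later improvement of these bounds. Recent work on edge-coloring recourse, such as [2], allows extra colors.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, whenever $k\ge3$ and $\mu=\log_2(n/k)\ge C$,

$$\mathcal R(n,k)\ \ge\ \frac nk\cdot 2^{-C\mu^{2/3}(\log\mu)^{1/3}}.$$

**Theorem 2.** $\mathcal R(n,2)=O(\log^{10}n)$. The same bound holds when the requests are edges of an arbitrary simple $n$-vertex graph.

Together with the upper bound of [1], Theorem 1 gives $\mathcal R(n,k)=n^{1-o(1)}$ for all $3\le k\le n^{o(1)}$. In this range, randomization gains at most a factor $n^{o(1)}$. For $k=2$, it reduces the ratio from $\Theta(n)$ to polylogarithmic.

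Theorem 2 follows from a result on *fully dynamic 2-recoloring*. Here the state is $y\in\{\pm1\}^m$, a request $\{a,b\}$ requires moving to a state with $y(a)\ne y(b)$, and each flip costs 1. Azar et al. [3] proved lower bounds of $\Omega(m)$ for deterministic algorithms and $\Omega(\log m/\log\log m)$ for randomized ones. Rajaraman and Wasim [4] gave a deterministic $O(m\log m)$ bound, even for a capacitated version with augmentation. I know of no previous sublinear upper bound.

**Theorem 3.** Unweighted fully dynamic 2-recoloring has an $O(\log^{10}m)$-competitive randomized algorithm.

The upper bounds use the minimax theorem, and no claim is made about running time.

### Methods and credit

The lower bound uses three ideas.

- Parities of color triples support equality and XOR gates in bipartite cubic graphs.
- These gates can decode a recursive Reed–Muller code. This produces a long stream of unpredictable bits, each cheap to prepare offline and expensive to change.
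- A few expensive edges can confine the whole construction to three of the $k$ colors.

The gates are star products of $K_{3,3}$ and the Heawood graph, a family studied in [5]. Decoding along lines is standard [6]. Our links and tubes generalize the bricks and roads of [1], and we use the repeated-request argument of [1].

The upper bound follows the posterior distribution of the offline optimum; see [7] for this viewpoint in fractional online problems. We embed the posterior metric by the method of Bourgain and Matoušek [8, 9] and track it lazily at every scale. We then use $\ell_1$-contractions of Crandall–Tartar type [10].

Every caching algorithm can be made lazy at no extra cost [1], so we may assume that a cached edge has exactly one color. Sections 2 and 3 are independent and use separate notation.

## 2. The lower bound

### 2.1 Gates

A *gadget* is a bipartite graph with some half-edges, in which every vertex has degree 3 counting half-edges. The half-edges are grouped into ordered triples called *ports*. Each port is attached entirely to left vertices or entirely to right vertices. A *coloring* of a gadget is a proper coloring of its edges and half-edges by $\mathbb Z_3$.

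A port is *rainbow* if its three colors are distinct. Its *parity* is then 0 if the colors are a cyclic shift of $012$, and 1 otherwise. We *join* a left port to a right port by fusing their half-edges in order. A *twisted* join swaps two half-edges and so changes the parity.

A *piece* is obtained from a cubic bipartite graph by deleting $a$ vertices of one side. Each deleted vertex leaves a port. Counting vertices on the two sides shows that every color occurs on exactly $a$ half-edges. Hence:

$$\text{if all but one of the ports of a piece are rainbow, so is the last.}\tag{1}$$

Colorings of a piece with all ports rainbow are exactly the colorings of the original graph.

**Lemma 4.**

(a) For $K_{3,3}$ with two vertices deleted, rainbow triples $c,c'$ on the ports extend to a coloring if and only if $c'=c\pm(1,1,1)$.

(b) For $K_{3,3}$ with three vertices deleted, the parity vectors of colorings with rainbow ports are exactly $000$ and $111$.

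(c) There is a piece with four ports whose parity vectors, over colorings with rainbow ports, are exactly the eight vectors of even weight.

*Proof.* Colorings of $K_{3,3}$ are Latin squares of order 3. A rainbow triple has the form $i\mapsto\pm i+t$. Two such triples differ in every position exactly when they have the same sign and different $t$. This gives (a) and (b).

For (c), take the Heawood graph, the point–line incidence graph of the Fano plane. Index points and lines by $\mathbb Z_7$. The edges at point $p$ go, in order, to lines $p+1,p+2,p+4$.

*The graph has 24 perfect matchings.* Fix a line $L$. The other six lines correspond to the edges of the $K_4$ on the points off $L$. There are three choices for the partner of $L$, and then two choices for the partner of each other point of $L$. The two chosen lines meet off $L$. The remaining four lines therefore form a triangle with a pendant edge in $K_4$, and can be matched to its points in two ways. The total is $3\cdot4\cdot2=24$.

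*Every 2-factor is a single cycle.* The girth is 6 and there are 14 vertices, so any other 2-factor contains a 6-cycle. View the points as nonzero vectors of $\mathbb F_2^3$. The 6-cycle consists of independent points $A,B,C$ and the three lines joining them. Each line through $A+B+C$ lies outside the cycle and contains one of $A,B,C$. It must therefore use its edge to $A+B+C$. That point would have degree 3, a contradiction.

It follows that there are exactly $24\cdot2=48$ colorings. One gives every point the triple $012$. Another is:

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| triple at point $i$ | 012 | 201 | 201 | 102 | 201 | 210 | 021 |
| colors at line $i$, from points $i-1,i-2,i-4$ | 012 | 021 | 210 | 201 | 102 | 201 | 201 |

Its points of odd parity form the line $\{3,5,6\}$. Translating it gives a coloring for each of the seven lines. Permuting the colors preserves or complements the set of odd points, so these eight colorings generate all 48. The possible sets of odd points are thus the empty set, the lines, and their complements.

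Delete the four points off a fixed line. Every line contains zero or two of them, and every pair of them lies on a line. This proves (c). ∎

A *wire* consists of two or three copies of piece (a) joined in series, with sides alternating. Sums of two terms $\pm1$ cover $\mathbb Z_3$, and so do sums of three. Thus two rainbow triples at the ends of a wire extend to a coloring if and only if their parities agree. A two-piece wire has its ends on opposite sides, and a three-piece wire has them on the same side.

Take piece (b) or (c) with its ports on the right. Attach a three-piece wire to one port and two-piece wires to the others. The result is a *gate* with one left port, the output, and two or three right ports, the inputs. By (1) and Lemma 4:

- If the inputs are rainbow, so is the output.
- Rainbow triples on all ports extend to a coloring if and only if their parities satisfy the relation of the gate.

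For (b), the relation is that both inputs equal the output. For (c), the output is the sum of the three inputs modulo 2.

Both properties are preserved when gates are composed in a tree. We therefore have equality gates of any arity and XOR gates of any odd arity, each of size linear in its arity. All these graphs are simple.

### 2.2 Sources of unpredictable bits

Let $q\ge4$ be a power of two, let $t\ge2$, and put $r=q^t$. Let $\mathcal C$ be the binary linear code of all functions $z:\mathbb F_q^t\to\mathbb F_2$ that sum to zero on every affine line. Its dimension $h$ satisfies

$$h\ge\binom{q-2+t}{t}\ge r/t^t.\tag{2}$$

Indeed, the matrix of line constraints has the same rank over $\mathbb F_2$ and over $\mathbb F_q$. Over $\mathbb F_q$, its kernel contains every polynomial of total degree at most $q-2$.

The *decoder* is a gate with $O(r)$ vertices and inputs indexed by $\mathbb F_q^t$. For each line through 0, an XOR gate sums the $q-1$ inputs at the nonzero points of that line. An equality gate requires all these sums, and input 0, to equal the output.

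A *source of level 0* is one left vertex with one port. A *source of level $j$* consists of a decoder and $r$ sources of level $j-1$. These are its children, indexed by $\mathbb F_q^t$. A *wiring* specifies a wiring of each child and joins the children's outputs bijectively to the decoder's inputs, with or without twists.

The vertex set of a level-$j$ source does not depend on the wiring, and has size $O(r^j)$. The source has one free port, on the left. It therefore has exactly one more left vertex than right vertices.

Fix $d\ge1$ and put $W=(r/q)^d$.

**Lemma 5.** In every coloring of a wired source, the output is rainbow. Two colorings of the same wired level-$d$ source with different output parities differ on at least $W$ edges.

*Proof.* The first claim follows by induction. If a decoder's output parity changes, then input 0 changes, and so does a nonzero input on every line through 0. Hence at least $1+(r-1)/(q-1)\ge r/q$ children change their output parity. By induction, at least $W$ level-0 vertices have an incident edge that changes color. These edges are distinct. ∎

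**Lemma 6.** There is a random sequence of wirings $\omega_1,\omega_2,\dots$ of a level-$d$ source, with colorings of output parities $\beta_1,\beta_2,\dots$, such that:

(a) The $\beta_i$ are independent uniform bits, jointly independent of the entire sequence of wirings.

(b) If $h^d$ divides $H$, the first $H$ steps insert or recolor $O(Hdr\,t^{td})$ edges in total.

*Proof.* We define the process by induction on the level. Outputs are always colored $012$ or $021$. A level-0 source draws a fresh uniform bit at each step.

Fix an information set $I=\{u_1,\dots,u_h\}$ of $\mathcal C$, so that restriction to $I$ is a bijection $\mathcal C\to\mathbb F_2^I$. A source of positive level runs independent processes in its children, and works in epochs of $h$ steps.

At the start of an epoch, every child takes one step. Let $x:\mathbb F_q^t\to\mathbb F_2$ list their output parities. Let $z\in\mathcal C$ agree with $x$ on $I$, and put $b=x+z$.

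In step $i$ of the epoch, join child $u_i+y$ to input $y$, with a twist exactly when $b(u_i+y)=1$. Input $y$ then has parity $z(u_i+y)$. Since $z\in\mathcal C$, the decoder can be colored with output parity $z(u_i)=x(u_i)$, leaving the children's colorings unchanged.

By induction, the vectors $x$ of different epochs are independent, uniform, and independent of the children's wirings. The map $x\mapsto(x|_I,b)$ is a bijection onto $\mathbb F_2^I\times\{b:b|_I=0\}$. The outputs are the entries of $x|_I$, while the new joins depend only on $b$ and the step number. This proves (a).

For (b), there are $r^{d-j}$ sources of level $j$, and each takes $H/h^{d-j}$ steps. A step changes $O(r)$ edges in the decoder and its input joins. Sum over $1\le j\le d$ and apply (2). ∎

Run this process independently on two level-$d$ sources. Let $G_i$ be their union at step $i$, with the output half-edges omitted. A proper 3-edge-coloring of $G_i$ extends uniquely to those half-edges. Let $\gamma_i$ be the sum modulo 2 of the two output bits of the process.

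Obtain $G_i'$ by joining the two outputs to the ends of a three-piece wire, the *comparator*. Twist one of the joins exactly when $\gamma_i=1$. The coloring from Lemma 6 extends to $G_i'$. In every proper 3-edge-coloring of $G_i'$, the two output parities sum to $\gamma_i$.

### 2.3 Forcing a palette of three colors

List the vertices of a source recursively: first its children in a fixed order, then its decoder. List the first source, then the second, then the comparator. Let $\lambda_1,\dots,\lambda_A$ and $\rho_1,\dots,\rho_A$ be the left and right vertices in this order. Their numbers agree because $G_i'$ is cubic. We regard the comparator vertices as isolated in $G_i$.

There is $p=O(dr)$ such that, in every $G_i$ and $G_i'$,

$$\text{for }1\le a\le A-p,\quad \rho_a\text{ has exactly three neighbors, all in }\{\lambda_j:j<a+p\}.\tag{3}$$

To see this, take $p$ larger than the size of the comparator. Then $\rho_a$ belongs to the decoder of some source $S$, and its three neighbors lie in $S$. The prefix of the list ending with $S$ has $a+O(r)$ right vertices. It is a disjoint union of at most $dr+2$ complete sources, so it has $a+O(dr)$ left vertices.

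A *$b$-link* is $K_{k,k}$ minus a matching of size $b$. Its $2b$ vertices of degree $k-1$ are its *terminals*. In a proper $k$-edge-coloring, each terminal misses exactly one color within the link. Each color class covers equally many vertices on the two sides. So the left and right terminals miss the same multiset of colors, which we call the *label* of the link.

Every set of $b$ colors can occur as a label. To see this, add a vertex adjacent to the left terminals and another adjacent to the right terminals. Apply König's edge-coloring theorem and permute the colors.

Fix a coloring of a 3-link with label $\{0,1,2\}$, and order the terminals on each side by their missing colors. A *tube* is a chain of $W$ copies of this link, with consecutive copies joined by three edges between corresponding terminals. In any proper $k$-edge-coloring, all links of a tube have the same label, which is the label of the tube. Consequently,

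$$\text{two colorings that give a tube different labels differ on at least }W\text{ edges.}\tag{4}$$

For $G\in\{G_i,G_i'\}$, form $G^+$ by adding the following fixed structure.

- Add $p$ right vertices $\rho_{1-p},\dots,\rho_0$ and $p$ tubes. Join each new vertex to the three free left terminals of its own tube.
- For each $1\le j\le A$, add a $(k-3)$-link. Join its left terminals to $\rho_{j-p}$ and its right terminals to $\lambda_j$.

The added structure has a fixed coloring compatible with every coloring of $G$ by $\{0,1,2\}$. It gives the tubes label $\{0,1,2\}$ and the other links the complementary label.

**Lemma 7.** Suppose a proper $k$-edge-coloring of $G^+$ gives all tubes the same label $S$. Then $S$ is a set of three colors, and every edge of $G$ has a color in $S$.

*Proof.* The three edges from a tube to its new vertex have distinct colors, so $S$ is a set.

We show by induction on $j$ that the edges of $G$ at $\lambda_j$ use colors in $S$. The vertex $\rho_{j-p}$ has three edges with colors in $S$. For $j\le p$ these are its tube edges, and for $j>p$ this follows from (3) and the induction hypothesis. Its $(k-3)$-link therefore has the complement of $S$ as its label. The edges from this link to $\lambda_j$ use all colors outside $S$, which completes the induction. ∎

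The whole construction has $O(k(r^d+pW))=O(kdr^{d+1})$ vertices.

### 2.4 Proof of Theorem 1

Let $P$ be the graph formed by the $p$ tubes alone, joined end to end in one chain. Every proper $k$-edge-coloring of $P$ gives all tubes the same label.

A *batch* for a graph requests its edges in lexicographic order and repeats this list $W$ times. Round $i$ consists of batches for

$$P,\qquad G_i^+,\qquad (G_i')^+.$$

Use $H$ rounds, where $h^d$ divides $H$. This distribution does not depend on the online algorithm.

**Offline cost.** Follow the colorings of Lemma 6, and use the fixed coloring on the added structure. Reconnecting the tube ends and installing the comparator costs $O(p)$ per round. The total cost is

$$O(Hdr\,t^{td})+O(nk).\tag{5}$$

**Online cost.** Fix the algorithm's random choices. If a repetition of an edge list causes no fetch, the cache contains the whole graph at the start of that repetition. Call the resulting coloring, at the first such repetition, the *snapshot* of the batch.

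If the second batch of round $i$ has a snapshot that uses only three colors on $G_i$, let $\alpha_i$ be the sum of its two output parities. This sum does not depend on how the three colors are identified with $\mathbb Z_3$. Otherwise put $\alpha_i=0$.

The bit $\alpha_i$ is determined by the wirings and $\gamma_1,\dots,\gamma_{i-1}$. By Lemma 6(a), $\Pr[\alpha_i=\gamma_i]=1/2$.

Suppose the algorithm pays less than $W$ in round $i$. Then all three snapshots exist, and any two of them disagree on fewer than $W$ common edges. The first snapshot gives all tubes the same label. By (4), the other two give all tubes that label as well.

By Lemma 7, the last two snapshots color $G_i$ and $G_i'$ with the same three colors. By Lemma 5, each source has the same output parity in both. The comparator then forces $\alpha_i=\gamma_i$.

Thus each round costs at least $W$ with probability at least $1/2$. Comparing with (5) and letting $H\to\infty$ gives

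$$\mathcal R(n,k)=\Omega\Big(\frac{r^d}{dr\,q^d\,t^{td}}\Big)\qquad\text{whenever } C_0\,d\,r^{d+1}\le n/k,\tag{6}$$

where $C_0\ge1$ is an absolute constant.

**Parameters.** Put $\xi=\mu^{2/3}(\log\mu)^{1/3}$ and $t=\lceil(\mu/\log\mu)^{1/3}\rceil$. Let $q$ be the least power of two with $q\ge t^t$. Then $\log r=O(t^2\log t)=O(\xi)$.

Let $d$ be the largest integer with $C_0\mu r^{d+1}\le2^\mu$. For large $\mu$ we have $1\le d\le\mu$, and

$$r^d\ge\frac{2^\mu}{C_0\mu r^2},\qquad t^{td}\le q^d=r^{d/t}\le2^{\mu/t}\le2^\xi.$$

Now (6) gives $\mathcal R(n,k)\ge2^{\mu-O(\xi)}$. ∎

## 3. The upper bound for two matchings

### 3.1 Theorem 3 implies Theorem 2

Use one variable $y(e)$ for each of the $m\le n^2$ possible edges. When $e$ is requested, consider each endpoint $v$. If the preceding request at $v$ was for an edge $e'\ne e$, issue the recoloring request $\{e,e'\}$. Then place $e$ in matching $y(e)$, unless it is already there.

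Let OPT be the optimal caching cost.

*The recoloring optimum is at most $5\,\mathrm{OPT}$.* Let $x(e)$ be the color in which a lazy optimal cache last fetched $e$. Following $x$ costs at most OPT. If $x(e)=x(e')$ when $\{e,e'\}$ is issued, then $e'$ has been evicted since its last request. Flip $x(e')$ for this request and then flip it back. Each eviction is charged at most once per endpoint, so these flips cost at most $4\,\mathrm{OPT}$.

*If the recoloring algorithm makes $F$ flips, our cache pays at most $3F+4\,\mathrm{OPT}+O(n^2)$.* Consider a fetch at a request for $e$ other than its first. Look at the interval since the preceding request for $e$. There are three cases.

1. Two distinct other edges were requested at an endpoint $v$ of $e$. Split the requests at $v$ greedily into phases with at most two distinct edges. This case occurs at most twice per phase. By the usual paging argument, the optimum fetches an edge at $v$ for every phase but the last. The total is at most $4\,\mathrm{OPT}+O(n)$.
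2. The variable $y(e)$ flipped. The total is at most $F$.
3. Neither of the above holds. Then $e$ was evicted at an endpoint $v$ by an edge $e'$, the only edge requested at $v$ in the interval. The first of these requests enforced $y(e')\ne y(e)$. So $y(e')$ flipped during this maximal run of requests for $e'$ at $v$. Each flip is charged at most once per endpoint, for a total of at most $2F$.

This proves the implication. It remains to prove Theorem 3. By adding unused variables, we may assume that $m$ is large.

### 3.2 Reduction to a statement about posteriors

Let $V$ be the set of $2m$ *literals*: the variables and their negations. Extend each state by $y(\bar a)=-y(a)$.

Consider a finite probability space with a filtration $(\mathcal F_t)$ and random states $X_t$, **not necessarily adapted** to the filtration. Put

$$d_t(a,b)=\Pr[X_t(a)\ne X_t(b)\mid\mathcal F_t].$$

Let $M_a$ be the expected number of flips of $X_t(a)$. Set $\delta=m^{-2}$ and $T=m^{10}$.

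**Proposition 8.** Suppose $X_0,\dots,X_T$ makes at most $m$ flips in total. There is a randomized procedure that at time $t$, using only $\mathcal F_t$ and its own coins, either aborts or outputs a state $Y_t$ satisfying

$$d_t(a,b)\le\delta\ \Longrightarrow\ Y_t(a)=Y_t(b)\qquad(a,b\in V).$$

It aborts with probability at most $m^{-4}$, and makes $O(m\log^{10}m)$ flips in expectation.

For an adapted process $U$, define its *drift* by

$$\operatorname{dr}(U)=\mathbb E\sum_t\big|\mathbb E[U_{t+1}-U_t\mid\mathcal F_t]\big|.$$

If $U_t\in[0,1]$, then for any stopping times $\tau_0\le\tau_1\le\cdots$,

$$\mathbb E\sum_i(U_{\tau_{i+1}}-U_{\tau_i})^2\le1+2\operatorname{dr}(U).\tag{7}$$

This follows by summing the identity $(v-u)^2=v^2-u^2-2u(v-u)$.

*Proof of Theorem 3, assuming Proposition 8.* Call a request sequence *easy* if it can be served with at most $m$ flips from some initial state. It suffices to serve every easy sequence at expected cost $O(m\log^{10}m)$. Indeed, split the input greedily into maximal easy blocks and restart for each block. A completed block together with the next request costs the optimum more than $m$. Hence the number of blocks is at most $1+\mathrm{opt}/m$, where opt is the optimal recoloring cost.

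Fix a length $H$ and any distribution on easy sequences of that length. Let $\mathcal F_t$ be generated by the first $t$ requests. Let $X_1,\dots,X_H$ be an offline solution with at most $m$ flips. If request $t$ is $\{a,b\}$, then $d_t(a,\bar b)=0$.

Define *checkpoints* as follows. Put $\tau_0=1$. Let $\tau_{i+1}$ be the first later time whose request $\{a,b\}$ has $d_{\tau_i}(a,\bar b)>\delta$. After the last checkpoint, pad the sequence of stopping times with $H$.

Between consecutive checkpoints, some entry of $d$ changes by more than $\delta$. Since $\operatorname{dr}(d(a,b))\le M_a+M_b$, inequality (7) bounds the expected number of checkpoints by $O(m^2/\delta^2)=O(m^6)$.

Apply Proposition 8 to $(X_{\tau_i},\mathcal F_{\tau_i})_{i\le T}$. The output at a checkpoint serves all requests before the next checkpoint. The probability of an abort, or of more than $T$ checkpoints, is $O(m^{-4})$.

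In either event, switch to the following fallback. Split the remaining requests greedily into runs that form bipartite graphs, and maintain a proper 2-coloring of the current run. There are at most $m+1$ runs, each with at most $m^2$ distinct requests. So the fallback costs $O(m^4)$.

Thus, for every distribution, some online algorithm has expected cost $O(m\log^{10}m)$. By the finite minimax theorem, a single randomized algorithm achieves this bound on every easy sequence of length $H$. Shorter sequences can be padded by repeating their last request.

Finally, a randomized online algorithm is a consistent family of distributions on state sequences, one for each finite input. These families form a compact set in the product topology, and the expected cost on a fixed input is continuous. Our bound is independent of $H$, so one algorithm achieves it for all lengths. ∎

We now prove Proposition 8. Note that $\sum_{a\in V}(1+M_a)\le4m$.

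### 3.3 An embedding with small drift

Call the $N=2m(T+1)$ indexed random variables $X_s(a)$ *landmarks*, and put $\ell=\lceil\log_2N\rceil=O(\log m)$. For landmarks $c,c'$, put

$$d_t(c,c')=\Pr[c\ne c'\mid\mathcal F_t].$$

This is a pseudometric at each time, and a martingale for each fixed pair. At time $t$, a literal $a$ stands for the landmark $X_t(a)$.

For each $u\in\{1,\dots,\ell+1\}$, sample $C_1\ell$ sets of landmarks, including each landmark independently with probability $2^{-u}$. Here $C_1$ is a large constant. Call the sets $S_1,\dots,S_Q$, where $Q=O(\ell^2)$. Define

$$z_t^i(c)=\min_{c'\in S_i}d_t(c,c'),\qquad D_t(a,b)=\max_i|z_t^i(a)-z_t^i(b)|,$$

with the minimum of the empty set taken to be 1. Each $z^i_t$ is 1-Lipschitz for $d_t$, so $D_t\le d_t$. The procedure aborts at the first time the following fails:

$$D_t(a,b)\ge d_t(a,b)/(2\ell)\qquad\text{for all }a,b\in V.\tag{8}$$

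To bound the abort probability, fix an outcome of the underlying space, a time $t$, and a pair with $\Delta=d_t(a,b)/(2\ell)>0$. For $0\le j\le\ell$, let $B_j$ be the closed ball of landmarks of radius $j\Delta$, centered at $a$ for even $j$ and at $b$ for odd $j$. Consecutive balls are disjoint, and some $j<\ell$ has $|B_{j+1}|\le2|B_j|$.

One sampling rate lies between $1/(4|B_j|)$ and $1/(2|B_j|)$. A set of that rate meets $B_j$ and misses $B_{j+1}$ with probability bounded below by an absolute constant. When it does, $D_t(a,b)\ge\Delta$. For large $C_1$, the pair therefore fails with probability at most $N^{-3}$. A union bound gives abort probability at most $1/N\le m^{-4}$.

From now on, fix the sets $S_i$. For a fixed landmark $c$, the process $z_t^i(c)$ is a minimum of martingales, hence a supermartingale. For a literal $a$, the triangle inequality then gives

$$\mathbb E[z^i_{t+1}(a)-z^i_t(a)\mid\mathcal F_t]\le\Pr[X_{t+1}(a)\ne X_t(a)\mid\mathcal F_t].$$

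The positive conditional increments thus total at most $M_a$ in expectation. Since the process lies in $[0,1]$,

$$\operatorname{dr}(z^i(a))\le1+2M_a.\tag{9}$$

### 3.4 Tracking short distances

The next lemma tracks short distances to accuracy of order $\varepsilon$. Its essential feature is that the number of updates scales as $1/\varepsilon$, whereas (7) alone gives counts of order $1/\varepsilon^2$.

**Lemma 9.** Let $0<\varepsilon\le\ell^{-3}$ and $\kappa=12\ell\varepsilon$. Each literal $a$ has an adapted set of *refresh times*, containing 0, of expected size $O(\ell^6(1+M_a)/\varepsilon)$, with the following property. If (8) holds at times $t$ and $t'$, and each of $a,b$ has the same latest refresh at both times, then

$$\big|\min(D_t(a,b),\kappa)-\min(D_{t'}(a,b),\kappa)\big|\le\varepsilon/20.$$

*Proof.* We define the refresh times up to $T$, regardless of aborts. Put

$$\theta=40\ell\kappa,\qquad R=\theta\ln(100N),\qquad \eta=\frac{(\varepsilon/80)^2}{600R}.$$

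Then $R=\Theta(\ell^3\varepsilon)=O(1)$ and $\eta=\Theta(\varepsilon/\ell^3)$.

**Epochs.** Fix $a$. Define a distribution on landmarks by

$$\pi_t(c)=e^{-d_t(a,c)/\theta-\Phi_t},\qquad \Phi_t=\ln\sum_c e^{-d_t(a,c)/\theta}.$$

Some landmark is at distance 0 from $a$, so $0\le\Phi_t\le\ln N$. Also, $\pi_t$ has entropy at most $\ln N$. These facts give

$$\pi_t\{c:d_t(a,c)>R\}\le\tfrac1{100},\qquad \sum_c\pi_t(c)d_t(a,c)\le R.\tag{10}$$

The first epoch starts at 0. An epoch starting at $\sigma$ ends, and the next one starts, at the first time $\sigma'$ when the total variation distance between $\pi_{\sigma'}$ and $\pi_\sigma$ exceeds $1/10$. The last epoch ends at $T$. Let $K$ be the number of epochs. Write $\nu_t=\pi_\sigma$, where $\sigma\le t$ is the latest epoch start.

For each landmark $c$, the tower property gives

$$\mathbb E[d_{\sigma'}(a,c)-d_\sigma(a,c)\mid\mathcal F_\sigma]\le\Pr[X_{\sigma'}(a)\ne X_\sigma(a)\mid\mathcal F_\sigma].\tag{11}$$

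The right sides sum over epochs to at most $M_a$ in expectation. Moreover,

$$\mathrm{KL}(\pi_\sigma\|\pi_{\sigma'})=\Phi_{\sigma'}-\Phi_\sigma+\frac1\theta\sum_c\pi_\sigma(c)\big(d_{\sigma'}(a,c)-d_\sigma(a,c)\big).$$

By Pinsker's inequality, this is at least $1/50$ for every epoch but the last. Hence $\mathbb EK\le1+50(\ln N+M_a/\theta)$. Together with (10) and (11), this gives

$$\Gamma:=\mathbb E\sum_{\text{epochs}}\sum_c\pi_\sigma(c)\big(d_\sigma(a,c)+d_{\sigma'}(a,c)\big)\le2R\,\mathbb EK+M_a=O(\ell(1+M_a)).$$

Since $z^i(c)$ is a supermartingale and $\nu$ is adapted,

$$\mathbb E\sum_{t,c}\nu_t(c)\big|\mathbb E[z^i_{t+1}(c)-z^i_t(c)\mid\mathcal F_t]\big|
=\mathbb E\sum_{\text{epochs}}\sum_c\pi_\sigma(c)\big(z^i_\sigma(c)-z^i_{\sigma'}(c)\big)\le1+\Gamma.\tag{12}$$

For the last inequality, replace $z^i(c)$ by $z^i(a)$ at both ends of every epoch. The total error is at most $\Gamma$, and the resulting sum telescopes.

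**Refreshes.** Put $U_t^{i,c}=z^i_t(a)-z^i_t(c)$, so that $|U_t^{i,c}|\le d_t(a,c)$.

Let $\psi$ be the continuously differentiable function with $\psi(0)=\psi'(0)=0$ whose second derivative is $1/(3R)$ on $(-3R,3R)$ and 0 outside. Then $|\psi'|\le1$ and $0\le\psi(x)\le|x|$. Define

$$B(y,x)=\psi(y)-\psi(x)-\psi'(x)(y-x)=\int_x^y(y-u)\psi''(u)\,du\ \ge0.$$

If $\min(|x|,|y|)\le2R$, then the segment between $x$ and $y$ meets $[-3R,3R]$ in an interval of length at least $\min(|x-y|,R)$. In that case

$$B(y,x)\ge\frac{\min(|x-y|,R)^2}{6R}.\tag{13}$$

Refresh $a$ at every epoch start. Also refresh it whenever

$$\sum_c\nu_\tau(c)\sum_iB(U_t^{i,c},U_\tau^{i,c})>\eta,\tag{14}$$

where $\tau$ is its preceding refresh.

To count refreshes, sum the left side of (14) over the intervals between consecutive refreshes, closing the last interval at $T$. Fix $i$. The $\psi$ terms telescope within each epoch and contribute at most $\Gamma$ in expectation. The linear terms have adapted coefficients $\psi'$ bounded by 1. By (9) and (12), they contribute at most $(1+2M_a)+(1+\Gamma)$.

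Summing over $i$ gives $O(\ell^3(1+M_a))$. Dividing by $\eta$ and adding $\mathbb EK$ proves the bound on refreshes.

**Accuracy.** If both distances are at least $\kappa$, there is nothing to prove. By symmetry, assume $D_t(a,b)<\kappa$. By (8), $d_t(a,b)\le\theta/20$. The distributions $\pi_t$ of $a$ and $b$ then agree pointwise within a factor $e^{1/10}$. Their total variation distance is therefore at most $1/10$.

Let $\tau$ be the latest refresh of $a$. Call a landmark $c$ *good for $a$* if $d_t(a,c)\le R$ and

$$\sum_iB(U_s^{i,c},U_\tau^{i,c})\le100\eta\qquad\text{for both }s=t,t'.$$

By (10), Markov's inequality and the epoch rule, the landmarks that are not good have $\pi_t$-mass at most $0.01+0.02+0.1=0.13$. The same holds for $b$. Since $0.13+0.13+0.1<1$, some landmark $c$ is good for both.

For this $c$ we have $|U_t^{i,c}|\le R$, so (13) gives $|U_t^{i,c}-U_\tau^{i,c}|\le\varepsilon/80$. Thus $|U_\tau^{i,c}|\le2R$, and (13) also gives $|U_{t'}^{i,c}-U_\tau^{i,c}|\le\varepsilon/80$.

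So $z^i(a)-z^i(c)$ changes by at most $\varepsilon/40$ between $t$ and $t'$. The same holds for $z^i(b)-z^i(c)$. Hence $z^i(a)-z^i(b)$ changes by at most $\varepsilon/20$ for every $i$. ∎

### 3.5 Replacing each coordinate by one that moves little

We need a standard contraction property [10].

**Lemma 10.** For $f\in\mathbb R^V$, let $\mathcal E(f)=\sum_{a,b}\varphi_{ab}(f(a)-f(b))$, where each $\varphi_{ab}:\mathbb R\to[0,\infty]$ is convex, lower semicontinuous and zero at 0. Then

$$P(h)=\arg\min_f\ \tfrac12\|f-h\|_2^2+\mathcal E(f)$$

is nonexpansive in both $\ell_1$ and $\ell_\infty$.

*Proof.* Convexity gives $\mathcal E(f\wedge f')+\mathcal E(f\vee f')\le\mathcal E(f)+\mathcal E(f')$. If $h\le h'$, then also

$$\|f\wedge f'-h\|_2^2+\|f\vee f'-h'\|_2^2\le\|f-h\|_2^2+\|f'-h'\|_2^2.$$

Uniqueness of the minimizers implies $P(h)\le P(h')$.

Adding a constant to $f$ does not change $\mathcal E(f)$. So $P$ commutes with adding constants and preserves the coordinate sum. The first fact and monotonicity give the $\ell_\infty$ bound. The second gives

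$$\|P(h)-P(h')\|_1\le\sum_a\big(P(h\vee h')-P(h\wedge h')\big)(a)=\|h-h'\|_1.\qquad∎$$

For a process $g$ in $\mathbb R^V$, let $\operatorname{mov}(g)=\mathbb E\sum_t\|g_{t+1}-g_t\|_1$, summing over steps completed before an abort.

**Lemma 11.** For each coordinate $z=z^i$ there is an adapted process $\hat g$ in $\mathbb R^V$ such that, before an abort:

(a) $\|\hat g_t-z_t\|_\infty\le1/(8\ell)$;

(b) $\hat g_t(a)=\hat g_t(b)$ whenever $d_t(a,b)\le\delta$;

(c) $\operatorname{mov}(\hat g)=O(m\ell^7)$.

*Proof.* For $0\le j\le\ell$, put $\varepsilon_j=2^{-j}\ell^{-3}$ and $L_j=1+j/\ell$. We construct processes $g^j$ satisfying

$$|g^j_t(a)-g^j_t(b)|\le L_jD_t(a,b)+\varepsilon_j.\tag{15}$$

**Level 0.** Start with $g^0_0=z_0$. Reset $g^0(a)$ to $z_t(a)$ whenever they differ by more than $\varepsilon_0/2$. Then (15) holds. By (7) and (9), $\operatorname{mov}(g^0)=O(m/\varepsilon_0)=O(m\ell^3)$.

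**Level $j\ge1$.** Apply Lemma 9 with $\varepsilon=\varepsilon_j$. For distinct $a,b$, let $\tilde D(a,b)$ be the value of $\min(D(a,b),\kappa)$ at the latest time when either literal was refreshed. Call the pair *active* if $\tilde D(a,b)\le\kappa/2$, and then put

$$w(a,b)=L_j\tilde D(a,b)+\varepsilon/2.$$

Fix a time and write $D=D_t$. By Lemma 9, every pair of distinct literals with $D(a,b)\le4\ell\varepsilon$ is active, and every active pair satisfies

$$L_jD(a,b)+0.4\varepsilon\le w(a,b)\le L_jD(a,b)+0.6\varepsilon.\tag{16}$$

Let $h=g_t^{j-1}$. Define $g=g_t^j$ to be the Euclidean projection of $h$ onto

$$\mathcal K=\{f: f(a)-f(b)\le w(a,b)\text{ for all active ordered pairs}\}.$$

Lemma 10 applies to projections onto such sets.

*Displacement.* By (15) at level $j-1$, the function

$$f(a)=\varepsilon+\min_b\big(h(b)+L_{j-1}D(a,b)\big)$$

satisfies $\|f-h\|_\infty\le\varepsilon$. It is $L_{j-1}$-Lipschitz for $D$, so it lies in $\mathcal K$. Lemma 10 gives $\|g-f\|_\infty\le\varepsilon$. Therefore

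$$\|g-h\|_\infty\le2\varepsilon,\qquad |g(a)-g(b)|\le L_{j-1}D(a,b)+2\varepsilon.\tag{17}$$

If $D(a,b)\ge2\ell\varepsilon$, the last bound is at most $L_jD(a,b)$. All closer pairs are active. This proves (15) at level $j$.

*Tight constraints.* Call an active ordered pair *tight* if $g(a)-g(b)=w(a,b)$. By (16) and (17), a tight pair has $D(a,b)<2\ell\varepsilon$.

Suppose that $(a,b)$ and $(b,c)$ are both tight. Then $D(a,c)<4\ell\varepsilon$ and

$$g(a)-g(c)\ge L_jD(a,c)+0.8\varepsilon.$$

So $a\ne c$, the pair $(a,c)$ is active, and by (16) its constraint is violated. Hence no literal has both an incoming and an outgoing tight pair.

The optimality conditions for the projection give

$$h-g=\sum_{(a,b)\text{ tight}}\phi_{ab}(\mathbf 1_a-\mathbf 1_b),\qquad\phi_{ab}\ge0.\tag{18}$$

We have just shown that no cancellation occurs at any literal. Thus the multipliers involving $a$ sum to $|h(a)-g(a)|\le2\varepsilon$.

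*Movement.* Let $h',g'$ be the vectors at time $t+1$, and let $A$ be the set of literals refreshed then. The constraints that avoid $A$ are the same at both times. Let $P^\circ$ be the projection onto the set they define.

Let $u$ be the sum of the terms of (18) that involve $A$. Then $\|u\|_1\le4\varepsilon|A|$, and the remaining terms certify that $g=P^\circ(h-u)$. Similarly, $g'=P^\circ(h'-u')$ with $\|u'\|_1\le4\varepsilon|A|$. Lemma 10 gives

$$\|g'-g\|_1\le\|h'-h\|_1+8\varepsilon|A|.$$

By Lemma 9, $\operatorname{mov}(g^j)\le\operatorname{mov}(g^{j-1})+O(m\ell^6)$. Summing over the levels, and using (17), gives

$$\operatorname{mov}(g^\ell)=O(m\ell^7),\qquad\|g^\ell_t-z_t\|_\infty\le3\ell^{-3}.$$

**Making close values equal.** Let $g=g_t^\ell$. If $d_t(a,b)\le\delta$, then (15) gives $|g(a)-g(b)|\le3\delta$.

Define $\hat g=P(g)$ using $\mathcal E(f)=2\delta\sum_{\{a,b\}}|f(a)-f(b)|$. Lemma 10 gives (c). The optimality conditions are

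$$g(a)-\hat g(a)=2\delta\sum_{c\ne a}s_{ac},$$

where $s_{ac}\in[-1,1]$ equals the sign of $\hat g(a)-\hat g(c)$ whenever that difference is nonzero. Thus $\|\hat g-g\|_\infty\le4/m$, which gives (a) for large $m$.

If $\hat g(a)>\hat g(b)$, then $s_{ab}=1$, $s_{ba}=-1$, and $s_{ac}\ge s_{bc}$ for every other $c$. Hence $g(a)-g(b)>4\delta$. This proves (b). ∎

### 3.6 Rounding: proof of Proposition 8

Apply Lemma 11 to each coordinate $z^i$, obtaining $\hat g^i$. Define

$$v_t(a)=\big(\hat g^i_t(a)-\hat g^i_t(\bar a)\big)_{i\le Q}.$$

Then $v_t(\bar a)=-v_t(a)$. Since $d_t(a,\bar a)=1$, inequality (8) and Lemma 11(a) give $\|v_t(a)\|_2\ge1/(4\ell)$. If $d_t(a,b)\le\delta$, then also $d_t(\bar a,\bar b)\le\delta$, so $v_t(a)=v_t(b)$.

Draw one independent standard Gaussian vector $\zeta\in\mathbb R^Q$, and output

$$Y_t(a)=\operatorname{sign}\langle\zeta,v_t(a)\rangle.$$

Almost surely, this is a state satisfying all required equalities.

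A random hyperplane separates nonzero vectors $v,v'$ with probability $\angle(v,v')/\pi\le\|v-v'\|_2/\|v\|_2$. The expected number of flips is therefore

$$O(\ell)\sum_{i\le Q}\operatorname{mov}(\hat g^i)=O(\ell\cdot\ell^2\cdot m\ell^7)=O(m\log^{10}m).$$

This proves Proposition 8, and with it Theorems 3 and 2. ∎

## 4. What remains open

For fixed $k\ge3$, we do not determine whether the ratio is $\Theta(n)$. For $k=2$, the correct power of $\log n$ is open; the exponent 10 has not been optimized. When $k$ is polynomial in $n$, a polynomial gap remains between $(n/k)^{1-o(1)}$ and $O(n\log k)$.
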